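\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\begin{center}
{\large\bf Convergence of Renormalized Perturbation Theory\\ for Abelian and Non-Abelian Anyons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\centerline{\bf Abstract}
\medskip
Perturbation theory for anyons around the bosonic end needs a contact counterterm. We prove that for any number $N$ of anyons, Abelian with arbitrary mutual statistics or non-Abelian, the renormalized Born series converges to the exact Green function. Its radius of convergence in the statistics parameter is at least $c/N$, with $c$ independent of $N$, of the cutoff, of the gauge group and of the representations. The order $1/N$ is optimal. For untrapped particles the series converges in norm if and only if the contact coupling is at a fixed point of the renormalization group.

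\bigskip\bigskip

Renormalization makes each term of a perturbation series finite. Whether the terms can be summed, and whether the sum is the theory one started from, are separate questions, and they can seldom be answered without an exact solution. Manuel and Tarrach \cite{MT} studied them for two solvable potentials. They summed the series for the Dirac delta potential, and they showed that the counterterm $2\pi\alpha\,\delta^{(2)}$ makes the Aharonov-Bohm amplitude finite and correct through order $\alpha^2$. They also proposed this counterterm for anyons. The two-body series was later summed to all orders by Kim and Lee \cite{KL}, who expected two-body counterterms to suffice for any number of particles. For three or more anyons the counterterm has been tested at low orders \cite{AC}.

We treat two $N$-body problems, to all orders. The first is that of Abelian anyons with mutual statistics of arbitrary sizes and signs. The second is that of non-Abelian Chern-Simons particles \cite{LO}, where the counterterms of different pairs do not commute. In both we determine how the radius of convergence scales with $N$. This is of interest because $N\alpha$ is the parameter of the double scaling limit of the anyon gas \cite{LR}, \cite{Kom}.

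Let us set up both problems at once, with $\hbar=1$ and masses equal to $1/2$. The positions are $x=(x_1,\dots,x_N)$, with $x_j\in\mathbb R^2$ and $N\ge2$. Wavefunctions take values in a finite dimensional Hilbert space, and $\|\cdot\|$ is the usual $L^2$ norm or operator norm. For a pair $e=(jk)$ we write $x_e=x_j-x_k$ and $r_e=|x_e|$. Each pair carries two commuting Hermitian matrices: the statistical coupling $T_e=T_{jk}=T_{kj}$, with $\|T_e\|\le1$, and the contact coupling $S_e$. Matrices of different pairs need not commute.

A regulator is a rotation invariant probability measure $\rho$ on the closed unit disc such that $\rho(|y|\le t)\le bt$ for some constant $b$. The ring $\delta(|y|-1)/2\pi$ used in \cite{MT} and the uniform disc both have $b=1$. Let $\rho_R$ be $\rho$ scaled to radius $R$ and let $h_R=\rho_R*\ln|\cdot|$. Then $h_R(y)=\ln|y|$ for $|y|\ge R$, and $|\nabla h_R(y)|\le b/\max(|y|,R)$. The regularized Hamiltonian, with a trap of frequency $\omega\ge0$, is
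\beq
\begin{gathered}
H_R=\sum_j(-i\nabla_j+A_j)^2+\omega^2x^2+4\pi\alpha\sum_eS_e\,\rho_R(x_e),\\
A_j=\alpha\sum_{k\ne j}T_{jk}\,{\bf a}_R(x_j-x_k),\qquad
{\bf a}_R=\nabla^\perp h_R-i\tau\nabla h_R ,
\end{gathered}
\label{ham}
\eeq
where $\nabla^\perp=(-\partial_2,\partial_1)$ and $-1\le\tau\le1$. We write $H_R=H_0+V_R$ with $H_0=-\Delta+\omega^2x^2$. Since $\nabla h_R$ is bounded and $2\pi\rho_R$ is its divergence, $V_R$ is infinitesimally form bounded. Hence $H_R$ is an analytic family for all complex $\alpha$ \cite{Kato}, and its adjoint is obtained by $(\alpha,\tau)\to(\bar\alpha,-\tau)$. With $G_0=(H_0-z)^{-1}$, the Born series ordered in powers of $\alpha$ is
\beq
G_R(z)=(H_R-z)^{-1}=G_0-G_0V_RG_0+\dots=\sum_{p\ge0}\alpha^pG_R^{(p)}(z).
\label{born}
\eeq
For identical particles one restricts these operators to symmetric wavefunctions.

The Abelian problem has $\tau=0$ and real numbers $T_e$. For $N=2$ and $S=T=1$ its relative motion is the Aharonov-Bohm problem with the counterterm of \cite{MT}. The non-Abelian problem, in the holomorphic gauge \cite{LO}, has $\tau=1$ and $T_{jk}=\sum_at_j^at_k^a$. Here $t_j^a$ are the Hermitian generators acting on particle $j$, normalized so that $\sum_a(t_j^a)^2\le1$. Regarding $x_e$ as a complex number, the covariant derivative $\nabla+iA$ at $R=0$ is then the Knizhnik-Zamolodchikov connection $d+\alpha\sum_eT_e\,dx_e/x_e$.

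The exact theory is defined without any regulator or counterterm. Away from collisions the connection must preserve a pointwise Hermitian norm $|\cdot|_x$. For $\tau=0$ this is the standard norm. In the non-Abelian problem it depends on $x$, and it exists whenever the monodromy is unitary. An example is $N$ spins $1/2$ of $SU(2)$ at integer level $k\ge N$, where $\alpha=3/(2k+4)$ \cite{TK}. The exact Hamiltonian is the Friedrichs extension of $-(\nabla+iA)^2+\omega^2x^2$ for the norm $(\int|\psi|_x^2)^{1/2}$, starting from test functions supported away from collisions. It describes the usual non-colliding anyons.

We can now state the results. Let $z\neq0$, $\pi/4\le|\arg z|\le\pi$, and $\kappa=|z|^{1/2}$. In i)--iv) we assume the fixed point condition
\beq
S_e^2=T_e^2\quad\hbox{for every pair }e,
\label{fix}
\eeq
which is known from one-loop calculations \cite{BL}, \cite{BB}. Throughout, $c$ and $C$ are positive constants which depend only on $b$. Constants $C'$ may depend on $N$ and on the other fixed data, but not on $R$.

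\begin{enumerate}
\item[i)] For complex $|\alpha|\le c/N$ the Green function $G_R$ exists and has a limit $G$ as $R\to0$. The limit does not depend on $\rho$, and
\beq
\|G_R\|\le\frac C{\kappa^2},\qquad
\|G_R-G\|\le\frac C{\kappa^2}(\kappa R)^\sigma,\qquad
\sigma=\frac{\ln(3/2)}{8\ln N}.
\label{main}
\eeq
By Cauchy's estimate the coefficients of $\alpha^p$ obey the same bounds multiplied by $(N/c)^p$. Thus each $G_R^{(p)}$ has a finite limit $G^{(p)}$, and $\sum_p\alpha^pG^{(p)}$ converges in norm to $G$ for $|\alpha|<c/N$.

\item[ii)] In both problems, let $S_e=|T_e|$ and $0<\alpha<c/N$, with unitary monodromy in the second. Then $G(-\kappa^2)$ is the exact Green function: the two agree on all test functions supported away from collisions.

\item[iii)] $G$ is the resolvent of a closed operator $H$. For $\omega,\beta>0$ the function ${\rm Tr}\,e^{-\beta H}$ is analytic in $|\alpha|<c/N$, and in the situation of ii) it is the exact partition function. For $\omega>0$ and $\tau=0$, each energy level has a convergent expansion at $\alpha=0$.

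\item[iv)] Suppose $T_ev_0=S_ev_0=tv_0$ for all $e$, for some vector $v_0\ne0$ and some $t>0$. Then the radius of norm convergence of $\sum_p\alpha^pG^{(p)}(-\kappa^2)$ is at most $2/[(1+|\tau|)tN]$.

\item[v)] Drop (\ref{fix}), take the ring regulator, and replace $\alpha S_e$ in (\ref{ham}) by the bare coupling $g_e(R)$ defined by
\beq
r\,\frac{dg_e}{dr}=\alpha^2T_e^2-g_e^2,\qquad g_e(1/\mu)=\alpha S_e .
\label{rg}
\eeq
Then each $G_R^{(p)}$ still has a norm limit. But if $\omega=0$ and (\ref{fix}) fails, the limiting series at $z=-\kappa^2$ has zero radius of convergence in the operator norm of the full $L^2$ space.
\end{enumerate}

For identical Abelian anyons the radius therefore lies between $c/N$ and $2/N$. For identical non-Abelian anyons with $S_e=|T_e|$, statement iv) applies to the product of highest weight vectors. For spin $1/2$ this has $t=1/3$, and the radius lies between $c/N$ and $3/N$.

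The idea of the proof is that a state of given energy cannot tell the cutoff $R$ from a larger cutoff $\ell$, provided it is first dressed with the right short distance correlations. We choose $\ell$ according to the energy, so that the interaction with cutoff $\ell$ is an ordinary small perturbation.

\medskip
Let us begin with one pair. With $P_e=S_e-\tau T_e$ we have $V_R=\sum_e(U_e+D_e)+W$, where
\begin{align*}
U_e&=4\pi\alpha P_e\,\rho_R(x_e)+2\alpha^2(1-\tau^2)T_e^2\,|\nabla h_R(x_e)|^2,\\
D_e&=-2i\alpha T_e\,{\bf a}_R(x_e)\cdot(\nabla_j-\nabla_k),\\
W&=\alpha^2(1-\tau^2)\sum_{j,k,l\ {\rm distinct}}T_{jk}T_{jl}\,\nabla h_R(x_j-x_k)\cdot\nabla h_R(x_j-x_l).
\end{align*}
A superscript $\circ$ will denote the same quantities for a ring of radius $\ell\ge R$, so that $h^\circ(y)=\ln\max(|y|,\ell)$. Define
$$
f_e=\exp\left[\alpha P_e\,(h_R-h^\circ)(x_e)\right].
$$
The function $\nabla h^\circ$ vanishes inside the ring and equals $\nabla h_R$ outside it. Direct differentiation therefore gives
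$$
(-\Delta+D_e)f_e=-\Big[4\pi\alpha P_e(\rho_R-\rho^\circ)+2\alpha^2(P_e^2+2\tau T_eP_e)\big(|\nabla h_R|^2-|\nabla h^\circ|^2\big)\Big]f_e .
$$
By (\ref{fix}), $P_e^2+2\tau T_eP_e=(1-\tau^2)T_e^2$. Also $f_e=1$ for $r_e\ge\ell$, which is where $U_e^\circ$ is supported. Hence
\beq
(-\Delta+D_e+U_e)f_e=U_e^\circ .
\label{two}
\eeq
For $r_e\le\ell$ one has $\ln(r_e/\ell)\le h_R-h^\circ\le0$. We assume from now on that $|\alpha|\le1/(16N)$, so that there
\beq
\|f_e-1\|+r_e\|\nabla f_e\|\le C|\alpha|\,(\ell/r_e)^{1/8}.
\label{fb}
\eeq

The $f_e$ do not commute, so their product would not satisfy (\ref{two}) for every pair. We dress only the closest pair instead. Let $r$ and $r'$ be the smallest and the second smallest of the $r_e$, with $r'=\infty$ if $N=2$. Fix a smooth function $0\le\theta\le1$, equal to 1 on $[0,\frac14]$ and to 0 on $[\frac12,\infty)$, and put
\beq
\chi_e=\prod_{e'\ne e}\theta(r_e/r_{e'}),\qquad F=1+\sum_e\chi_e(f_e-1).
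\label{F}
\eeq
Only the closest pair can have $\chi_e\ne0$. If $\chi_e\neq1$, some other pair has $r_{e'}\le4r_e$, and therefore $r_e\ge r'/4$. Moreover $|\nabla\chi_e|\le CN^2/r'$ and $|\Delta\chi_e|\le CN^4/r'^2$.

\medskip
Next we divide the Hilbert space into energy shells. Let $\Omega=(H_0+\kappa^2)^{1/2}$ and $\|u\|_s=\|\Omega^su\|$. For the allowed $z$ we have $\|G_0\eta\|_1\le C\|\eta\|_{-1}$. Set
$$
M=N^8,\qquad L_n=\kappa M^n,\qquad \ell_n=1/L_{n+7}\qquad(n\ge0),
$$
and let $\Pi_n$ project on the shell $L_n\le\Omega<L_{n+1}$. If $\ell_n\ge R$, let $F_n$ and $V_n$ be $F$ and $V^\circ$ with $\ell=\ell_n$. If $\ell_n<R$, let $F_n=1$ and $V_n=V_R$. For $u$ in shell $n$ define the remainder $Y_n$ by
\beq
(H_R-z)F_nu=(H_0-z+V_n+Y_n)u .
\label{Y}
\eeq
We will show that, for $u$ in shell $n$ and $v$ in shell $m$,
\begin{align}
|\langle v,V_nu\rangle|&\le CN|\alpha|\,\gamma(m-n)\,\|v\|_1\|u\|_1,\label{Vb}\\
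|\langle v,Y_nu\rangle|&\le C|\alpha|\,\gamma(m-n)\,\|v\|_1\|u\|_1,\label{Yb}
\end{align}
where $\gamma(d)=1+|d|$ for $d\le0$ and $\gamma(d)=4^{-d}$ for $d\ge0$. In proving these bounds we abbreviate $L=L_{n+1}$ and $\ell=\ell_n$, so that $L\ell=M^{-6}$.

Three standard inequalities are needed. Let $u_e(\xi)$ be the $L^2$ norm of $u$ over the slice $x_e=\xi$. Let $u_{ee'}(\xi,\xi')$ be its norm over the slice $x_e=\xi$, $x_{e'}=\xi'$, for $e\neq e'$. First, for $u$ in shell $n$,
\beq
u_e(\xi)\le CL\|u\|,\qquad u_{ee'}(\xi,\xi')\le CL^2\|u\|.
\label{bern}
\eeq
Indeed, $H_0$ separates in any orthonormal coordinates, and its part in the $d=2$ or $4$ coordinates being fixed has energy at most $L^2$. The diagonal of the corresponding projector is bounded by a constant times the free heat kernel at time $L^{-2}$, hence by $CL^d$. The slices of $(H_0-z)u/L^2$ and of $\nabla u/L$ obey the same bounds, since a derivative raises the energy by at most $2\omega\le L^2$.

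Second, for any $v$ the average of $v_e^2$ over the circle $|\xi|=a$ satisfies
\beq
\overline{v_e^2}(a)\le Ca^{-1/2}\|v\|_{3/4}^2 .
\label{trace}
\eeq
This follows from the Schwarz inequality in each partial wave $l$, because $\int_0^\infty J_l(ap)^2p^{-1/2}dp\le Ca^{-1/2}$ uniformly in $l$, and $(-\Delta)^{3/4}\le\Omega^{3/2}$.

Third, the same argument can be run with $\int_0^\infty J_l(ap)^2(p^2+q^2)^{-1}p\,dp=I_l(qa)K_l(qa)\le C\ln(2+\frac1{qa})$. Integrating over $a<1/q$, and bounding the weight by $q^2$ for $a>1/q$, gives the two dimensional operator inequality
\beq
\max(|y|,\lambda)^{-2}\le C\ln^2\Big(2+\frac1{q\lambda}\Big)\,(-\Delta_y+q^2),\qquad q,\lambda>0 .
\label{hardy}
\eeq

\medskip
We now prove (\ref{Vb}), which is the origin of the scale $1/N$. The interaction $V_n$ has cutoff $\lambda=\max(R,\ell)$. Put
$$
B^2=\sum_j\Big(\sum_{k\ne j}\max(r_{jk},\lambda)^{-1}\Big)^2 .
$$
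Integrating the contact term by parts we obtain
$$
|\langle v,V_nu\rangle|\le C|\alpha|\big(\|Bv\|\|\nabla u\|+\|\nabla v\|\|Bu\|\big)+C|\alpha|^2\|Bv\|\|Bu\| .
$$
Kato's inequality in the plane, $|y|^{-1}\le C(-\Delta_y)^{1/2}$ \cite{Herbst}, applied to $x_k$ and $x_l$ at fixed $x_j$, gives $(r_{jk}r_{jl})^{-1}\le C(-\Delta_k-\Delta_l)$. So the three-body terms of $B^2$ add up to at most $CN^2(-\Delta)$. For the two-body terms we use (\ref{hardy}) with $q=L_m/\sqrt N$. The logarithm is then at most $C(1+|m-n|)\ln N$, and
$$
\|Bv\|^2\le C\left[N^2+(1+|m-n|)^2N\ln^2N\right]\|v\|_1^2\le CN^2(1+|m-n|)^2\|v\|_1^2 .
$$
Likewise $\|Bu\|\le CN\|u\|_1$. This proves (\ref{Vb}) for $m\le n+39$.

For larger $m$ a crude estimate suffices. By (\ref{bern}), (\ref{trace}) and $\int|y|^{-1/4}d\rho\le C$, the contact terms contribute at most $CN^2|\alpha|\ell^{-1/4}L\|v\|_{3/4}\|u\|$. The other terms contribute at most $CN^3|\alpha|\ell^{-2}\|v\|\|u\|$. After division by $\|v\|_1\|u\|_1$, the total is at most
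$$
CN^3|\alpha|\,(\ell L_m)^{-1/4}(\ell L_n)^{-1}\le C|\alpha|\,M^{-(m-n-39)/4}.
$$
Since $M^{1/4}\ge4$, this completes the proof of (\ref{Vb}).

\medskip
We turn to (\ref{Yb}). Here $\ell\ge R$, since otherwise $Y_n=0$. At fixed $R$ the function $F$ is bounded, and $\|\nabla F\|$ is bounded by a multiple of $1+1/r'$. So $\|Fu\|_1<\infty$ by (\ref{bern}). Away from the set $r'=0$, the Leibniz rule and (\ref{two}) give
\begin{align*}
Y_nu={}&(F-1)(H_0-z)u-2\nabla F\cdot\nabla u+(WF-W^\circ)u\\
&+\sum_e\big[D_e(Fu)-(D_eF)u-D_e^\circ u\big]\\
&+\sum_e\big[U_e(F-\chi_ef_e)-(1-\chi_e)U_e^\circ\big]u\\
&+\sum_e\big[(D_eF)-\chi_e(D_ef_e)-2\nabla\chi_e\cdot\nabla f_e-(\Delta\chi_e)(f_e-1)\big]u .
\end{align*}
The set $r'=0$ has codimension four, so test functions avoiding it are dense for $\|\cdot\|_1$. The estimates below, with (\ref{trace}), show that the right side is a continuous functional for that norm. The formula therefore holds with no extra term on $r'=0$.

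By (\ref{Y}), $Y_nu$ vanishes for $r>\ell$. The second line contains only terms proportional to $\nabla u$. The bracket in the third line vanishes where $\chi_e=1$, so the singularity $r_e^{-2}$ occurs only for $r_e\ge r'/4$. In the last line, $(D_eF)-\chi_e(D_ef_e)$ equals $(D_e\chi_e)(f_e-1)$ for the closest pair, and for any other pair the coefficient of $D_e$ is at most $C|\alpha|/r'$. Using (\ref{fb}), all the terms without $\rho_R$ or $\rho^\circ$ are together bounded by
\beq
CN^4|\alpha|\,(Lr)^{-1/8}\Big[\,|(H_0-z)u|+\frac{|\nabla u|}r+\frac{|u|}{rr'}\Big]{\bf 1}(r\le\ell).
\label{y1}
\eeq
The terms with $\rho_R$ or $\rho^\circ$ are bounded by
\beq
C|\alpha|\sum_{e\ne e'}(\rho_R+\rho^\circ)(x_e)\,(Lr_{e'})^{-1/8}\,{\bf 1}(r_{e'}\le4r_e)\,|u| .
\label{y2}
\eeq

To integrate these against $v$, note that for $a\le1/L$ the circular average of $v_e$ obeys
\beq
\overline{v_e}(a)\le CM\,\gamma(m-n)\,(La)^{-1/4}\|v\|_1 .
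\label{vb}
\eeq
This follows from (\ref{bern}) if $m\le n$ and from (\ref{trace}) if $m>n$. Choose units with $L=1$, and consider the part of (\ref{y1}) with $r\le a$, where $a\le\ell$. There are fewer than $N^4$ choices of the closest pair $e$ and the next pair $e'$. For each choice we apply the Schwarz inequality on the slices $x_e=\xi$. By (\ref{bern}), the slice norm of $|u|/r'$ is at most
$$
C\Big(1+\int_{|\xi|\le|\xi'|\le1}\frac{d^2\xi'}{|\xi'|^2}\Big)^{1/2}\|u\|\le C|\xi|^{-1/8}\|u\| .
$$
So the slice norm of the square bracket in (\ref{y1}) is at most $C|\xi|^{-9/8}\|u\|$, and the remaining integral is
$$
\int_{|\xi|\le a}|\xi|^{-1/4-1/8-9/8}\,d^2\xi=Ca^{1/2}.
$$
In (\ref{y2}), the slice norm of $r_{e'}^{-1/8}{\bf 1}(r_{e'}\le4|\xi|)|u|$ is at most $C|\xi|^{7/8}\|u\|$. A probability measure supported in $|\xi|\le a$ thus gives a factor $Ca^{5/8}\le Ca^{1/2}$. Restoring $L$ and using $L\|u\|\le M\|u\|_1$, these contributions are at most $\|v\|_1\|u\|_1$ times
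\beq
CN^8M^2(La)^{1/2}\,|\alpha|\,\gamma(m-n)=C\,(a/\ell)^{1/2}\,|\alpha|\,\gamma(m-n).
\label{ya}
\eeq
The choice $a=\ell$ proves (\ref{Yb}). The first bound in (\ref{bern}), together with (\ref{fb}), also gives
\beq
\|{\bf 1}(r\le a)F_nu\|\le C(a/\ell)^{1/2}\|u\|,\quad
\|F_nu\|\le C\|u\|,\quad
\|r^{-1/4}F_nu\|\le C'L^{1/4}\|u\| .
\label{Fu}
\eeq

\medskip
We can now sum the Born series. For $2\le w\le3$ let $X_w$ be the Banach space of sources with norm
$$
[\eta]_w=\sum_nw^n\|\Pi_n\eta\|_{-1}.
$$
It contains $L^2$, with $[\eta]_w\le C\|\eta\|/\kappa$. Define
$$
Q=\sum_nF_nG_0\Pi_n,\qquad E=\sum_n(V_n+Y_n)G_0\Pi_n .
$$
At fixed $R$ only finitely many $F_n$ differ from 1. So $Q$ maps $X_w$ into the form domain of $H_R$, and (\ref{Y}) says that $(H_R-z)Q=1+E$. By (\ref{Fu}), $\|Q\eta\|\le C[\eta]_2/\kappa$. By (\ref{Vb}) and (\ref{Yb}),
$$
[E\eta]_w\le CN|\alpha|\Big(\sum_{d\in\mathbb Z}w^d\gamma(d)\Big)[\eta]_w\le\tfrac12[\eta]_w
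\qquad\hbox{for }|\alpha|\le c/N,
$$
if $c$ is small enough. Hence $Q(1+E)^{-1}$ is a right inverse of $H_R-z$ on $L^2$, with norm at most $C/\kappa^2$. The adjoint of $H_R-z$ is an operator of the same kind, so it is onto as well. Therefore $H_R-z$ is one to one, and
\beq
G_R=Q(1+E)^{-1}.
\label{G}
\eeq
As the resolvent of an analytic family, $G_R$ is analytic in the disc, and its Taylor series is (\ref{born}).

To remove the cutoff, compare with a second regulator of any shape and of radius $\tilde R\le R$. If $\ell_n\ge R$, then $V_n=\tilde V_n$, the differences $F_n-\tilde F_n$ and $Y_n-\tilde Y_n$ vanish for $r>R$, and the terms with $\rho^\circ$ cancel. We may then use (\ref{ya}) and (\ref{Fu}) with $a=R$. If $\ell_n<R$, we bound the two operators separately. In either case the bounds for shell $n$ gain the factor
$$
\min\{1,(R/\ell_n)^{1/2}\}\le(R/\ell_n)^\sigma=(\kappa R)^\sigma(3/2)^{n+7}.
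$$
It follows that $[(E-\tilde E)\eta]_2\le C(\kappa R)^\sigma[\eta]_3$ and $\|(Q-\tilde Q)\eta\|\le C(\kappa R)^\sigma[\eta]_2/\kappa$. We insert these bounds in
$$
G_R-\tilde G_{\tilde R}=(Q-\tilde Q)(1+E)^{-1}+\tilde Q(1+\tilde E)^{-1}(\tilde E-E)(1+E)^{-1}.
$$
This shows that the limit exists, is independent of the regulator and obeys (\ref{main}), which proves i).

Two by-products will be used below. First, $r^{-1/4}G$ is bounded uniformly in the disc, by (\ref{Fu}). Second, $(1+E)^{-1}\eta$ converges in $X_2$ as $R\to0$, so for $\eta\in L^2$
\beq
G\eta=\sum_nF_nu_n,\qquad u_n=\Pi_nu_n,\qquad\sum_n2^n\|u_n\|_1\le C\|\eta\|/\kappa .
\label{rep}
\eeq
Here $u_n$ is linear in $\eta$, and $F_n$ is now built from $f_e=\min(1,r_e/\ell_n)^{\alpha P_e}$.

\medskip
Let us compare the sum with the exact theory, as claimed in ii). We need two bounds on the physical norm:
\beq
|v|_x\le C'|r_e^{\tau\alpha T_e}v|,\qquad\qquad |v|_x\le C'(1+|x|)^{C'}r^{-N\alpha/2}|v| .
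\label{metric}
\eeq
The first holds near a point where only the pair $e$ collides, and the second holds everywhere. Both are trivial for $\tau=0$. In the non-Abelian problem we obtain them by parallel transport of $v$ to a compact set without collisions, on which the two norms are equivalent.

For the first bound, transport radially in $x_e$. Then $dv/dr_e=-(\alpha T_e/r_e+O(1))v$. The vector $\hat v=r_e^{\alpha T_e}v$ obeys $|d\hat v/dr_e|\le C'r_e^{-2\alpha}|\hat v|$, and $r_e^{-2\alpha}$ is integrable.

For the second bound, transport along $x+sy$ for $0\le s\le s_1=4(1+|x|)$. Here $y_j=je^{i\vartheta}$, and the direction $\vartheta$ makes an angle of at least $\pi/N^2$ with each line $\mathbb Rx_e$. Then $r_e+s\le C'|x_e+sy_e|$. Consequently $y_e/(x_e+sy_e)$ differs from ${\bf 1}(s>r_e)/s$ by a function whose modulus has integral at most $C'$. Up to such terms the transport equation is
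$$
s\,\frac{dv}{ds}=-\alpha\sum_{e:\ r_e<s}T_e\,v .
$$
The values of $s$ for which some $r_e$ lies in $[s,2s)$ have $\int ds/s\le N^2$. For all other $s$, the relation $r_{jk}<s$ is transitive and divides the particles into clusters. For a cluster $\cal C$,
$$
\sum_{e\subset\cal C}T_e=\frac12\sum_a\Big[\Big(\sum_{j\in\cal C}t_j^a\Big)^2-\sum_{j\in\cal C}(t_j^a)^2\Big]\ge-\frac{|{\cal C}|}2 .
$$
So $|v|$ grows at most by a factor $C'(s_1/r)^{N\alpha/2}$. A final dilation by $1/s_1$ leads to a fixed compact set without collisions and costs a power of $s_1$. This proves (\ref{metric}).

Now let $\eta$ be a test function supported away from collisions. Let $\psi=G(-\kappa^2)\eta$, and let $\psi_{\rm ex}$ be the exact Green function applied to $\eta$. The diamagnetic inequality for the Friedrichs extension \cite{Gun} gives $|\psi_{\rm ex}|_x\le(-\Delta+\kappa^2)^{-1}|\eta|_x$, which is bounded. Away from collisions $\psi$ and $\psi_{\rm ex}$ solve the same differential equation. Hence, by Kato's distributional inequality for a unitary connection \cite{Gun}, $\Theta=|\psi-\psi_{\rm ex}|_x$ satisfies there
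\beq
(-\Delta+\kappa^2)\Theta\le0 .
\label{sub}
\eeq
We extend (\ref{sub}) across the collisions in two steps.

Near a point where only $e$ collides we have $F_n=f_e$. Since $P_e=|T_e|-\tau T_e$, checking each eigenvalue of $T_e$ gives
$$
\|r_e^{\tau\alpha T_e}f_e\|\le1+\ell_n^{-\alpha}\le C'2^n\qquad(r_e\le1),
$$
because $M^\alpha\le2$ for small $c$. By (\ref{metric}), (\ref{rep}) and (\ref{bern}), the local integrals of $\Theta$ over the slices $x_e=\xi$ are bounded uniformly in $\xi$. Multiply a non-negative test function by a smooth function of $\ln r_e/\ln\epsilon$ which rises from 0 at $r_e=\epsilon^2$ to 1 at $r_e=\epsilon$. The gradient and the Laplacian of this cutoff tend to zero in $L^1(d^2\xi)$ as $\epsilon\to0$. So (\ref{sub}) holds wherever $r'>0$.

The set $r'=0$ is a finite union of subspaces of codimension four. Around each of them, the same logarithmic cutoff tends to 1 locally in $L^2$ together with its first two derivatives. Also $(1+|x|)^{-C'}\Theta\in L^2$, by (\ref{metric}) and $r^{-1/4}\psi\in L^2$. Removing these cutoffs one at a time extends (\ref{sub}) to all of $\mathbb R^{2N}$.

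Finally we test (\ref{sub}) with the positive Schwartz function $(-\Delta+\kappa^2)^{-1}e^{-x^2}$. This gives $\int\Theta e^{-x^2}\le0$, so $\Theta=0$, and ii) is proved.

\medskip
For iii), note that $G(z)$ inherits the resolvent identity from $G_R(z)$. It is one to one, since $\eta$ is recovered from $G\eta$ by the differential equation away from collisions. So it is the resolvent of a closed operator $H$. For $\omega>0$, the $n$-th term of (\ref{rep}) has norm at most $C'/L_n$ and rank at most $C'L_n^{4N}$. Hence $G(-1)$ is bounded in the Schatten class of exponent $8N$, uniformly in $\alpha$, and $G(-1)^{8N}$ is analytic in trace norm. The operator $(H+1)^{8N}e^{-\beta H}$ is analytic in norm, being a contour integral of $(z+1)^{8N}e^{-\beta z}G(z)$ around the sector $|\arg z|\le\pi/4$. Thus ${\rm Tr}\,e^{-\beta H}$ is analytic.

In the situation of ii), the matrix elements of $G(z)$ and of the exact Green function between test functions are the same meromorphic functions of $z$. The poles and the ranks of the residues coincide, and so do the traces, by Lidskii's theorem. For $\tau=0$, $G(-1)$ is an analytic family of compact operators, self-adjoint for real $\alpha$. Rellich's theorem \cite{Kato} then gives the convergent expansion of each level.

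\medskip
We now show that the order $1/N$ cannot be improved, as stated in iv). At $z=-\kappa^2$ the coefficients for $\tau$ and $-\tau$ are adjoint to each other, so we may take $\tau\le0$. Put $\nu=(1-\tau)t\alpha$. On the function $\exp[\nu\sum_eh_R(x_e)-x^2/2]\,v_0$, the operator $H_R$ acts as multiplication by
$$
2N+2t\alpha\sum_ex_e\cdot\nabla h_R(x_e)+(\omega^2-1)x^2 .
$$
Letting $R\to0$ at small $\alpha>0$, we obtain $G\eta_\alpha=\psi_\alpha$ with
$$
\psi_\alpha=\prod_er_e^{\nu}\,e^{-x^2/2}v_0,\qquad
\eta_\alpha=\left[2N+t\alpha N(N-1)+(\omega^2-1)x^2+\kappa^2\right]\psi_\alpha .
$$
For real $\nu$ we have $\prod_er_e^{2\nu}\le N^{-1}\sum_j\prod_{k\ne j}r_{jk}^{N\nu}$. So both functions are analytic in $\alpha$, with values in $L^2$, for ${\rm Re}\,\nu>-2/N$.

Let $\alpha_*$ be the point where $\nu=-2/N$, and suppose that the radius of convergence exceeds $|\alpha_*|$. Then $G\eta_\alpha=\psi_\alpha$ persists as $\alpha\downarrow\alpha_*$. In the state $\psi_\alpha$ the centre of mass has a fixed Gaussian distribution. The squared hyperradius $N^{-1}\sum_er_e^2$ has a Gamma distribution with parameter $(N-1)(1+N\nu/2)$, which tends to zero. Hence $\|\eta_\alpha\|/\|\psi_\alpha\|$ stays bounded, while $\psi_\alpha/\|\psi_\alpha\|$ concentrates at $r=0$. It follows that at $\alpha_*$ the norm $\|{\bf 1}(r<\epsilon)G\|$ is bounded below uniformly in $\epsilon$.

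On the other hand each $r^{-1/4}G^{(p)}$ is bounded, by Cauchy's estimate. So $\|{\bf 1}(r<\epsilon)G^{(p)}\|\to0$ as $\epsilon\to0$, and the same holds for any norm convergent sum of these operators. This contradiction proves iv).

\medskip
It remains to treat the running coupling of v). For $T_e=0$, equation (\ref{rg}) gives $g_e(R)=\alpha S_e/(1+\alpha S_e\ln\mu R)$, which has the form of the bare delta coupling of \cite{MT}. In general, let $f_e$ be constant for $r_e\le R$, equal to 1 for $r_e\ge\ell$, and solve $r_e\,df_e/dr_e=(g_e(r_e)-\tau\alpha T_e)f_e$ in between. Give the ring of radius $\ell$ the coupling $g_e(\ell)$. Then (\ref{two}) still holds: between the rings it is equivalent to (\ref{rg}), and the jumps of $df_e/dr_e$ account for the two contact terms.

Expand in $\alpha$, with $R\le1/\mu$. The coefficients of $g_e$ and $f_e$ are polynomials in logarithms of the radii. We have $|\ln\mu\ell_n|\le C'(1+n)$, and the same bound holds for $|\ln\mu R|$ when $\ell_n<R$. Any power of $\ln(\ell/r_e)$ is at most $C'(\ell/r_e)^{1/8}$. Therefore (\ref{fb}), (\ref{Vb}), (\ref{Yb}), (\ref{ya}) and (\ref{Fu}) hold for each coefficient, with a constant depending on the order and on $N$, and with an extra power of $1+n$.

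Each coefficient of $E$ thus maps $X_w$ into $X_{w'}$ for $2\le w'<w\le3$. It converges in that operator norm as $R\to0$, because its restriction to each shell converges and the high shells are uniformly small. Likewise each coefficient of $Q$ converges as a map from $X_2$ to $L^2$. Equation (\ref{G}) holds between formal series, and $E=O(\alpha)$. So $G_R^{(p)}$ is a finite sum of finite products of these coefficients. Lowering $w$ slightly at each factor shows that $G_R^{(p)}$ converges in norm.

Now let $\omega=0$, and suppose that the pair $(12)$ has a channel with eigenvalues $T_{12}=t$ and $S_{12}=s$, where $s^2\ne t^2$. Assume that the limiting series converges in norm for $|\alpha|<\alpha_0$. Translate particles $3,\dots,N$ to infinity, away from each other. At fixed $R$ their interactions tend strongly to zero, as maps from the form domain to its dual. So each $G_R^{(p)}$ tends strongly to the coefficient for the system in which only $(12)$ interacts, and the latter has no larger norm.

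The Green function of that system is a direct integral of relative Green functions at energies $-q^2$, over all $q^2\ge\kappa^2/2$. At fixed $R$ their coefficients are norm continuous in $q$, and so they are bounded by $2\|G_R^{(p)}\|$ for every such $q$. Hence the limiting s-wave matrix elements between test functions supported in $r>0$ are analytic for $|\alpha|<\alpha_0$. Here we may set $\tau=0$, since $\tau$ only conjugates the kernel by $r^{\tau t\alpha}$.

With $\nu=t\alpha$, and with $t=0$ understood as a limit, the limiting s-wave kernel is $\varphi(r_<)K_\nu(qr_>)/{\cal W}$, where
$$
\varphi=\sum_\pm c_\pm I_{\pm\nu}(qr),\qquad{\cal W}=c_++c_-,\qquad
c_\pm=\frac12\Big(1\pm\frac st\Big)\Gamma(1\pm\nu)\Big(\frac{2\mu}q\Big)^{\pm\nu}.
$$
To see this, note that $\varphi_0=\cosh(\nu\ln\mu r)+(s/t)\sinh(\nu\ln\mu r)$ obeys $r\varphi_0'=g\varphi_0$. Normalize the regular solution of the ring problem to equal $\varphi_0$ at $r=R$. At $r=R$, the value and the derivative $r\,d/dr$ of this solution, and those of $\varphi$, differ from those of $\varphi_0$ by $R^2$ times a power of $\ln R$ at each order in $\alpha$. Propagation to a fixed $r$ costs only further logarithms.

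Put $\alpha=\zeta/\ln(q/2\mu)$ and let $q\to\infty$. Then, locally uniformly in $\zeta$,
$$
{\cal W}\to\cosh t\zeta-\frac st\sinh t\zeta ,
$$
which has a complex zero because $s^2\ne t^2$. By Hurwitz's theorem $\cal W$ has a zero in $|\alpha|<\alpha_0$ for large $q$. The numerator of the kernel does not vanish identically there, so some matrix element has a pole. This contradiction completes the proof of v). The poles are Landau poles, and they approach $\alpha=0$ only as $q\to\infty$. This is why a two-body amplitude at one fixed energy can still be summed, as in \cite{MT} and \cite{KL}.

\medskip
Several ingredients of the proof come from earlier work. Sen, and McCabe and Ouvry \cite{Sen}, removed the singular term for identical Abelian anyons by extracting the factor $\prod_er_e^{|\alpha|}$. Its relation to the contact term and to fluxes of finite size is explained in \cite{Ouvry}, and our $f_e$ is a truncated matrix version of that factor. Dressing only the closest pair is in the spirit of Dyson's trial function \cite{Dyson}. Letting the range of the dressing depend on the energy shell follows the idea of Bony's paraproducts \cite{Bony}. The first device lets us handle non-commuting couplings, and the second gives the optimal power of $N$. Bounding the three-body term by $N^2$ times the kinetic energy is familiar from the average field limit \cite{LR}.

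The flow (\ref{rg}) and the two-body solution are known \cite{BL}, \cite{KL}. Non-Abelian calculations at low orders are in \cite{BB} for two particles and in \cite{DTT} for more. That the state $\psi_\alpha$ ceases to be normalizable at $N\nu=-2$ was noted in \cite{DTT} and \cite{Kom}. In \cite{Kom} this is used to argue that the attractive fixed point needs many-body contact terms at large $N$. Statement i), with $S_e=-T_e$, shows that it needs none when $N|\alpha|\le c$.

We have made no attempt to optimize $c$, and the value given by the proof is very small. We do not know whether the radius for identical Abelian anyons is exactly $2/N$. The bound $c/N$ applies to the Green function and to the partition function. An individual level may have a smaller radius, and we have not treated $N$-body amplitudes on shell.

In conclusion, at the fixed points of the contact coupling, renormalized perturbation theory for $N$ Abelian or non-Abelian anyons is a convergent expansion in $N\alpha$, uniformly in the cutoff. With the repulsive counterterm its sum is the exact theory, and no exact solution is needed to prove it.

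\end{document}
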